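\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{Non-Adaptive Evaluation of Symmetric Functions:\\ An EPTAS for Arbitrary Costs and Matching Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-adaptive Stochastic Boolean Function Evaluation problem for symmetric functions. Each of $n$ independent random bits can be tested at a known cost. We seek a fixed order of the tests that minimizes the expected cost paid until the function value is known. Nielsen, Rohwedder, and Schewior gave a PTAS for unit costs. They asked whether a PTAS exists for arbitrary costs and whether the problem is NP-hard. We answer both questions affirmatively.

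First, we give a deterministic $(1+\eps)$-approximation for arbitrary costs whose running time is $2^{\poly(1/\eps)}$ times a fixed polynomial. The best previous ratios were $2$ for $k$-of-$n$ functions and $5.829$ for symmetric functions.

Second, we show that the problem is strongly NP-hard even for unit costs, and that it has no FPTAS unless $\mathrm{P}=\mathrm{NP}$. Under the Exponential Time Hypothesis, our running time is optimal up to the degree of the polynomial in the exponent.

Third, we show that with arbitrary costs the problem is NP-hard already for $k$-of-$n$ functions.
\end{abstract}

\section{Introduction}

In Stochastic Boolean Function Evaluation (SBFE), we want to learn the value of a known function $f:\{0,1\}^n\to\{0,1\}$ at a random point $x$. The bits of $x$ are independent. Bit $x_i$ equals $1$ with known probability $p_i\in(0,1)$, and testing it costs $c_i\ge0$. Testing ends once the observed bits determine $f(x)$, and the objective is the expected cost; see~\cite{Unl04} for a survey. An adaptive policy chooses each test based on the earlier outcomes. A non-adaptive policy commits to an order in advance.

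A function is \emph{symmetric} if it depends only on $x_1+\dots+x_n$. The basic example is the $k$-of-$n$ function, which indicates whether this sum is at least $k$. For $k$-of-$n$ functions, an optimal adaptive policy can be found in polynomial time~\cite{BenDov81,SB84}.

Finding the best non-adaptive policy is less well understood. With arbitrary costs, the best known approximation ratios are $2$ for $k$-of-$n$ functions~\cite{GGHK18} and $3+2\sqrt2<5.829$ for symmetric functions~\cite{PS24}; see~\cite{BDHL26,TN26} for recent accounts. Both guarantees hold even against the adaptive optimum. For $k$-of-$n$ functions, no ratio below $2$ is possible against that benchmark, by a result of Nielsen, Rohwedder, and Schewior~\cite{NRS25}.

For unit costs, the same authors compare with the non-adaptive optimum and obtain a PTAS for all symmetric functions, with running time $n^{2^{O(1/\eps)}}$. They close with two questions. Is there a PTAS for arbitrary costs? Is the problem NP-hard, at least for arbitrary costs? We settle both.

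\subsection{Our Contribution}

Throughout, approximation ratios refer to the best non-adaptive policy. Our main result removes the unit-cost assumption and also moves $\eps$ out of the exponent of $n$.

\begin{theorem}\label{thm:eptas}
For symmetric functions and arbitrary costs, a $(1+\eps)$-approximate non-adaptive policy can be computed deterministically in time $2^{\poly(1/\eps)}$ times a fixed polynomial in the input size.
\end{theorem}

Such an algorithm is called an efficient PTAS (EPTAS). From~\cite{NRS25} we take the shifting argument, which splits the problem into windows of boundedly many budgets, and the idea of comparing two sets of tests by a coupling. Within a window, their algorithm guesses ``milestone'' tests to obtain exact stochastic dominance. They point out that doing this for each cost class would plausibly give only quasi-polynomial time.

We instead allow dominance to fail with a small constant probability. At first sight this is useless, because the probability that $f$ is still undetermined can be exponentially small. We therefore spend an $\eps$-fraction of each budget on a prefix of a constant-factor approximate policy. A failure matters only if this prefix leaves $f$ undetermined, so all failures can be charged to that policy.

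We spend another small fraction on the tests that yield $0$s and $1$s most cheaply. For each of the two outcomes, either this creates a surplus that absorbs all random fluctuations, or the outcome is so rare that its count is nearly Poisson. In both cases it suffices to match $\poly(1/\eps)$ linear statistics of the optimal solution, and only coarsely.

Our second result shows that Theorem~\ref{thm:eptas} is the best possible type of guarantee.

\begin{theorem}\label{thm:strong}
Computing an optimal non-adaptive policy for a symmetric function is strongly NP-hard, even if all costs are $1$ and all $p_i$ lie in $[1/2,3/4]$. On such instances, it is NP-hard to approximate the optimum within a factor of $1+n^{-4}$.
\end{theorem}

Hence there is no FPTAS unless $\mathrm P=\mathrm{NP}$. Moreover, composing our reduction with a polynomial reduction from 3-SAT and setting $\eps=n^{-4}$ gives the following. Under the Exponential Time Hypothesis~\cite{IP01}, there is a constant $\delta>0$ such that no scheme runs in time $2^{O(\eps^{-\delta})}$ times a polynomial.

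The reduction uses many fair coins. Near its mode, a wide binomial distribution is almost a parabola, so the expected cost is almost a quadratic function of the biases of the last tests. The thresholds of $f$ let us choose the linear terms of this function freely.

That argument needs many thresholds. A different one shows that, with arbitrary costs, a single threshold is enough.

\begin{theorem}\label{thm:kofn}
Computing an optimal non-adaptive policy for a $k$-of-$n$ function with arbitrary costs is NP-hard.
\end{theorem}

\subsection{Further Related Work}

Evaluating a symmetric function is also known as unweighted stochastic score classification~\cite{GGHK18}. Constant-factor approximations appear in~\cite{GGN25,Liu22,PS24} and, for unit costs, in~\cite{GHKL22}. For the unanimous-vote function with unit costs, an optimal order can be found in polynomial time~\cite{DHMMY25}. Brody et al.~\cite{BDHL26} give a PTAS for a version of that problem with $d$ outcomes per test, and prove NP-hardness when $d$ is part of the input. Zong et al.~\cite{ZLR26} prove \#P-hardness of SBFE for general formulas. Neither hardness result applies to symmetric Boolean functions. Tan and Nagarajan~\cite{TN26} study a distributionally robust $k$-of-$n$ problem and use moment matching in a quasi-polynomial scheme for the adversary's problem.

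Several of our tools have precedents. Ordering tests by $p_i/c_i$ and $(1-p_i)/c_i$ is classical~\cite{BenDov81,SB84,GGHK18}. Li and Yuan~\cite{LY13} use Poisson approximation in approximation schemes. Separating sums of indicators with small and large variance is central to the covers of Daskalakis and Papadimitriou~\cite{DP15}. Lemma~\ref{lem:vectors} uses a standard combination of enumeration and LP rounding, as in vector scheduling~\cite{CK04}. A multi-dimensional assignment problem plays a similar role in the EPTASs of Segev and Singla~\cite{SS21}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $w(S)=\sum_{i\in S}w(i)$ for any quantity $w$ attached to the variables. All input numbers are rational. Let $p_i^b=\Pr[x_i=b]$, and let $X_b(S)$ be the number of $i\in S$ with $x_i=b$. A variable of cost $0$ is \emph{free}. A \emph{chain} is a nested sequence of sets $S_1\subseteq\dots\subseteq S_m\subseteq[n]$.

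A symmetric function is given by its \emph{thresholds}, the values $t\in[n]$ such that $f$ differs on Hamming weights $t-1$ and $t$. The outcomes on $S$ leave $f$ \emph{open} (undetermined) if and only if some threshold $t$ satisfies
\begin{equation}\label{eq:open}
X_1(S)<t\le n-X_0(S).
\end{equation}
This condition is preserved when either count decreases. Let $g(S)$ be its probability. Then $g$ is non-increasing and $g([n])=0$. The usual dynamic program for the distribution of $X_1(S)$ computes $g(S)$ exactly in polynomial time.

From now on, a \emph{policy} is a permutation $\pi$ of $[n]$. Let $\pi[t]$ be the set of variables in its longest prefix of total cost at most $t$. Then
\begin{equation}\label{eq:cost}
\E[\cost(\pi)]=\sum_{j=1}^n c_{\pi(j)}\,g(\{\pi(1),\dots,\pi(j-1)\})=\int_0^\infty g(\pi[t])\,dt .
\end{equation}
We denote an optimal policy by $\pi^\star$ and its expected cost by $\OPT$. Moving the free variables to the front never increases the cost.

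We use the following published results.
\begin{itemize}
\item For symmetric functions and arbitrary costs, a policy of expected cost at most $(3+2\sqrt2)\OPT\le 6\,\OPT$ can be computed in polynomial time~\cite{PS24}.
\item A sum of independent indicators with means $q_i$ is within total variation distance $\sum_i q_i^2$ of the Poisson distribution with the same mean~\cite{LeCam60}. Two Poisson distributions are within total variation distance at most the difference of their means.
\item \textsc{Subset Sum} is NP-complete and \textsc{3-Partition} is strongly NP-complete~\cite{GJ79}.
\end{itemize}

\section{EPTAS for Symmetric Functions with Arbitrary Costs}

In this section we prove Theorem~\ref{thm:eptas}. Section~\ref{sec:reduction} reduces it to a variant with boundedly many budgets, and Section~\ref{sec:bounded} solves that variant. We assume that $1/\eps\ge20$ is an integer and set
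\[
\gamma=\eps^2,\qquad m=1/\eps^{2}.
\]
In running times, $\poly$ without an argument is a fixed polynomial in the input size.

\subsection{Reduction to the Bounded Variant}\label{sec:reduction}

The following lemma is all we need from the bounded variant. Note that its error term is proportional to $g(R_j)$.

\begin{lemma}\label{lem:bounded}
Let $B_1>0$ and $B_j=(1+\eps)^{j-1}B_1$ for $j\in[m]$. Let $R_1\subseteq\dots\subseteq R_m$ be sets that contain all free variables and satisfy $c(R_j)\le\eps B_j$. In time $2^{\poly(1/\eps)}\poly$, one can list chains $(S_j)_{j\in[m]}$ with $R_j\subseteq S_j$ and $c(S_j)\le(1+9\eps)B_j$ such that the following holds. For every chain $(S^\star_j)_{j\in[m]}$ with $c(S_j^\star)\le B_j$ for all $j$, some listed chain satisfies
\[
g(S_j)\le g(S_j^\star)+\eps^2g(R_j)\qquad\text{for all }j\in[m].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:eptas} assuming Lemma~\ref{lem:bounded}]
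Let $V_0$ be the set of free variables. We may assume $V_0\neq[n]$; let $c_{\min}$ be the smallest positive cost. Compute a policy $\rho$ that starts with $V_0$ and satisfies $\E[\cost(\rho)]\le6\,\OPT$. For $j\in\mathbb Z$, put
\[
B_j=\eps c_{\min}(1+\eps)^j,\qquad R_j=\rho[\eps B_j],\qquad
\Gamma_j=g(\pi^\star[B_j])+\eps^2g(R_j).
\]
Let $J$ be the smallest index with $R_J=[n]$. It is polynomial in $1/\eps$ and the input size.

Fix a shift $s\in\{0,\dots,m-1\}$. Cut $\mathbb Z$ into windows of $m$ consecutive integers, each ending at an index congruent to $s$ modulo $m$. Let $\omega_j=\eps+\one[j\equiv s \pmod m]$. Apply Lemma~\ref{lem:bounded} to every window that meets $\{0,\dots,J\}$. From its list, select a chain that minimizes $\sum_j\omega_jB_jg(S_j)$, where the sum is over the indices of the window in $\{0,\dots,J\}$. Comparing with the chain $S_j^\star=\pi^\star[B_j]$ in each window gives
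\begin{equation}\label{eq:windows}
\sum_{j=0}^J\omega_jB_jg(S_j)\le\sum_{j=0}^J\omega_jB_j\Gamma_j .
\end{equation}
Let $\pi_s$ test $V_0,S_0,S_1,\dots,S_J$ in this order, omitting repetitions. This is a complete policy because $S_J\supseteq R_J=[n]$. The algorithm returns the best of the $m$ policies $\pi_s$.

Write $\lambda=1+9\eps$. The sets within a window are nested, so the cost of $S_0\cup\dots\cup S_j$ is at most
\[
b_j:=\lambda\Big(B_j+\sum_{0\le e<j,\ e\equiv s}B_e\Big).
\]
Thus $\pi_s[t]\supseteq S_j$ for $t\ge b_j$. Since $b_{j+1}-b_j=\lambda\omega_jB_j$, \eqref{eq:cost} and \eqref{eq:windows} yield
\[
\E[\cost(\pi_s)]\le b_0\,g(V_0)+\lambda\sum_{j=0}^J\omega_jB_j\Gamma_j .
\]
We have $\pi^\star[t]\subseteq V_0$ for $t<c_{\min}$. Hence $c_{\min}g(V_0)\le\OPT$, and the first term is at most $\lambda\eps\,\OPT$.

In the second term, $\Gamma_j$ does not depend on $s$. The average of $\omega_jB_j$ over $s$ is $(\eps+\eps^2)B_j=(1+\eps)^2(B_j-B_{j-1})$. By monotonicity of $g$,
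\[
\sum_{j=0}^J(B_j-B_{j-1})\Gamma_j\le\int_0^\infty\!\big(g(\pi^\star[t])+\eps^2g(\rho[\eps t])\big)\,dt
=\OPT+\eps\,\E[\cost(\rho)]\le(1+6\eps)\OPT .
\]
So the best shift has expected cost at most $\lambda\big(\eps+(1+\eps)^2(1+6\eps)\big)\OPT=(1+O(\eps))\OPT$. Dividing $\eps$ by a constant completes the proof.
\end{proof}

\subsection{Algorithm for the Bounded Variant}\label{sec:bounded}

We first consider a single budget. The next lemma says that, after adding a small set $H$ of tests, it is enough to match a few linear statistics of the target set. Let $d=\gamma^{-12}+4$.

\begin{lemma}\label{lem:sketch}
Let $B>0$, and let $R$ contain all free variables. In time $\poly(1/\eps)\poly$, one can list $O(\gamma^{-2})$ pairs $(H,w)$, where $H\subseteq[n]\setminus R$ and $w:[n]\to\mathbb Q_{\ge0}^d$ satisfies $\|w(i)\|_\infty\le\gamma^{-10}c_i/B$, such that the following holds. For every $S^\star$ with $c(S^\star)\le B$, there is a listed pair for which every set $T$ with $\|w(T)-w(S^\star)\|_\infty\le\gamma^6$ satisfies
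\begin{itemize}
\item[(i)] $c(T\setminus R)\le(1+\gamma)B$ and $c(H\setminus T)\le7\gamma B$, and
\item[(ii)] $g(R\cup H\cup T)\le g(S^\star)+\gamma\,g(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The list.} Split $[n]\setminus R$ into the set $L$ of variables of cost at most $\gamma^{10}B$ and the set $E$ of the others. For $b\in\{0,1\}$, sort $L$ by non-increasing $p_i^b/c_i$. Let $H_b(r)$ be the shortest prefix in this order of cost at least $r\gamma B$, or all of $L$ if there is no such prefix.

We list one pair for every choice of $r_0,r_1\in[1/\gamma+1]$. Put $H=H_0(r_0)\cup H_1(r_1)$ and $L'=L\setminus H$. If $L'\ne\emptyset$, let $M_b=B\max_{i\in L'}p_i^b/c_i$. The coordinates of $w(i)$ are:
\begin{itemize}
\item $\one[i\in H]\,c_i/B$ and $\one[i\notin R\cup H]\,c_i/B$;
\item for $b\in\{0,1\}$, the value $p_i^b/M_b$ if $i\in L'$, and $0$ otherwise;
\item for $\tau\in\{0,\dots,\gamma^{-12}-1\}$, the indicator that $i\in E$ and $\lfloor p_i/\gamma^{12}\rfloor=\tau$.
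\end{itemize}
The first four coordinates are at most $c_i/B$. The others are nonzero only if $c_i>\gamma^{10}B$. This gives the bound on $\|w(i)\|_\infty$.

\emph{The right pair, and proof of (i).} Given $S^\star$, let $r_b\ge1$ be minimal such that $H_b(r_b)=L$ or $c(H_b(r_b)\setminus S^\star)\ge\gamma B$. Since $c(S^\star)\le B$, we have $r_b\le1/\gamma+1$. Passing from $H_b(r_b-1)$ to $H_b(r_b)$ adds cost at most $(\gamma+\gamma^{10})B$. Hence $c(H_b(r_b)\setminus S^\star)\le3\gamma B$, and so $c(H\setminus S^\star)\le6\gamma B$. The first two coordinates of $w$ now give
\[
c(H\setminus T)\le c(H\setminus S^\star)+\gamma^6B\le7\gamma B,\qquad
c(T\setminus R)\le c(S^\star)+2\gamma^6B\le(1+\gamma)B.
\]

\emph{Proof of (ii).} Let $A=(H\setminus S^\star)\cup(T\cap L')$ and $A^\star=S^\star\cap L'$. We have the partitions
\begin{align*}
R\cup H\cup T&=R\ \dot\cup\ (H\cap S^\star)\ \dot\cup\ (T\cap E)\ \dot\cup\ A,\\
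R\cup S^\star&=R\ \dot\cup\ (H\cap S^\star)\ \dot\cup\ (S^\star\cap E)\ \dot\cup\ A^\star .
\end{align*}
We couple an outcome vector $x$ on the first set with an outcome vector $x^\star$ on the second, each having its correct product distribution. The four parts are coupled independently of each other. On the first two parts, we let $x$ and $x^\star$ agree.

For the third part, the last $\gamma^{-12}$ coordinates of $w(T)$ and $w(S^\star)$ are integers and hence equal. So there is a bijection between $T\cap E$ and $S^\star\cap E$ that changes each probability by at most $\gamma^{12}$. Since $|S^\star\cap E|\le\gamma^{-10}$, we can make all matched variables agree except with probability $\gamma^2$.

For the fourth part, we claim that there is a coupling under which
\begin{equation}\label{eq:dominate}
X_b(A)\ge X^\star_b(A^\star)\quad\text{for both }b\in\{0,1\}
\end{equation}
fails with probability at most $54\gamma^2$, where $X^\star_b$ counts outcomes of $x^\star$. This is trivial if $L'=\emptyset$, so assume $L'\neq\emptyset$. Then $c(H_b(r_b)\setminus S^\star)\ge\gamma B$, and every $i\in H_b(r_b)$ has $p_i^b/c_i\ge M_b/B$. Writing $\mu_b=p^b(A^\star)$, we obtain
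\begin{equation}\label{eq:means}
\mu_b\le M_b,\qquad |p^b(T\cap L')-\mu_b|\le\gamma^6M_b,\qquad p^b(H\setminus S^\star)\ge\gamma M_b,\qquad \max_{i\in L'}p_i^b\le\gamma^{10}M_b .
\end{equation}

Suppose first that $M_b\ge\gamma^{-4}$. Let $\theta=\mu_b+\gamma M_b/3$. By \eqref{eq:means}, the mean $\nu$ of $X_b(A)$ is at least $\theta+\gamma M_b/3$. The variance of a sum of independent indicators is at most its mean, and $\nu/(\nu-\theta)^2$ is decreasing for $\nu>\theta$. So Chebyshev's inequality gives
\[
\Pr[X_b(A)\le\theta]\le\frac{2M_b}{(\gamma M_b/3)^2}\le18\gamma^2,\qquad
\Pr[X^\star_b(A^\star)\ge\theta]\le\frac{M_b}{(\gamma M_b/3)^2}\le9\gamma^2 .
\]
Thus the inequality for $b$ in \eqref{eq:dominate} fails with probability at most $27\gamma^2$ under \emph{every} coupling.

Suppose next that $M_b<\gamma^{-4}$. This happens for at most one $b$, because any $i\in L'$ gives $1=p_i^0+p_i^1\le\gamma^{10}(M_0+M_1)$. By \eqref{eq:means} and Le Cam's inequality, $X^\star_b(A^\star)$ and $X_b(T\cap L')$ are within total variation distance $\gamma^{10}M_b^2\le\gamma^2$ and $2\gamma^{10}M_b^2\le2\gamma^2$, respectively, of Poisson distributions. The means of these differ by at most $\gamma^6M_b\le\gamma^2$. So we can couple the two counts to agree except with probability $4\gamma^2$, and then draw the outcome vectors conditionally on the counts. Since $A\supseteq T\cap L'$, the inequality for $b$ fails with probability at most $4\gamma^2$. The claim follows.

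Let $\mathcal F$ be the event that the coupling of the third or fourth part fails. Then $\Pr[\mathcal F]\le55\gamma^2\le\gamma$, and $\mathcal F$ is independent of the outcomes on $R$. Outside $\mathcal F$, the vector $x$ has at least as many $0$s and at least as many $1$s as $x^\star$. By \eqref{eq:open}, if $x$ leaves $f$ open, then so does $x^\star$. On $\mathcal F$, we use only that if $x$ leaves $f$ open, then so does its restriction to $R$. Therefore
\[
g(R\cup H\cup T)\le g(R\cup S^\star)+\Pr[\mathcal F]\,g(R)\le g(S^\star)+\gamma\,g(R).\qedhere
\]
\end{proof}

It remains to match the statistics for all budgets at once, using nested sets.

\begin{lemma}\label{lem:vectors}
Let $B>0$, $K\ge1$, and $\zeta\in(0,1/2)$. Let $w_1,\dots,w_m:[n]\to\mathbb Q^d_{\ge0}$ satisfy $\|w_j(i)\|_\infty\le Kc_i/B$. In time $(Kmd/\zeta)^{O(md)}\poly$, one can list chains $(T_j)_{j\in[m]}$ such that the following holds. For every chain $(S_j^\star)_{j\in[m]}$ with $c(S_m^\star)\le B$, some listed chain satisfies $\|w_j(T_j)-w_j(S_j^\star)\|_\infty\le\zeta$ for all $j$.
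\end{lemma}

\begin{proof}
Encode a chain by the assignment $a:[n]\to[m+1]$ that maps $i$ to the index of the first set containing it, and to $m+1$ if there is none. Let $D=md$. Let $v(i,a)\in\mathbb Q^D$ consist of $m$ blocks, where block $j$ is $w_j(i)$ if $j\ge a$ and zero otherwise. If $a^\star$ encodes $(S_j^\star)$, we must approximate $\sum_iv(i,a^\star(i))\in[0,K]^D$.

Put $\theta=\zeta/(4D)$, $Q=\lceil K/\theta\rceil$, and $\lambda=\zeta/(4Q)$. Call $i$ \emph{small} if $Kc_i/B\le\theta$, and \emph{large} otherwise. The set $S_m^\star$ contains at most $Q$ large variables.

For the large variables, round the entries of each $v(i,a)$ down to multiples of $\lambda$. Run a dynamic program over these variables. Its state consists of the number of variables assigned to $[m]$, which must be at most $Q$, and the sum of the rounded vectors, which must lie in $[0,K]^D$. Store one assignment for each reachable state. The stored assignment with the same final state as $a^\star$ matches the contribution of the large variables up to $Q\lambda=\zeta/4$ in every coordinate.

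For the small variables, consider each $z\in[0,K]^D$ whose entries are multiples of $\lambda$. Compute a vertex, if one exists, of the polytope
\[
y\ge0,\qquad\sum_ay_{ia}=1\ \text{ for all small }i,\qquad z\le\sum_{i\text{ small}}\sum_ay_{ia}v(i,a)\le z+\lambda\one .
\]
At most $D$ of the last $2D$ inequalities are tight. So the number of nonzero entries of a vertex exceeds the number of small variables by at most $D$, and at most $D$ variables are assigned fractionally. Reassign these to $m+1$. This changes each coordinate by at most $D\theta=\zeta/4$. If $z$ is the contribution of the small variables under $a^\star$, rounded down, then the polytope is nonempty and the total error is at most $\lambda+\zeta/4\le\zeta/2$.

List all combinations of an assignment of the large variables and an assignment of the small ones. The running time follows from $Q,K/\lambda\le(KD/\zeta)^{O(1)}$.
\end{proof}

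\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Apply Lemma~\ref{lem:sketch} to $(B_j,R_j)$ for each $j\in[m]$, and try all $\gamma^{-O(m)}$ ways of choosing one pair $(H_j,w_j)$ per index. For each choice, apply Lemma~\ref{lem:vectors} with $B=B_m$, $K=\gamma^{-10}(1+\eps)^m=2^{O(1/\eps)}$, and $\zeta=\gamma^6$. From every resulting chain $(T_j)$, form the chain
\[
S_j=R_j\cup T_j\cup H_1\cup\dots\cup H_j,
\]
and list it if $c(S_j)\le(1+9\eps)B_j$ for all $j$. As $md=O(\eps^{-26})$, this takes time $2^{O(\eps^{-27})}\poly$.

Given $(S_j^\star)$, take the pairs promised by Lemma~\ref{lem:sketch} and the chain $(T_j)$ promised by Lemma~\ref{lem:vectors}. Since $T_h\subseteq T_j$ for $h\le j$, property (i) gives
\[
c(S_j)\le c(R_j)+c(T_j\setminus R_j)+\sum_{h\le j}c(H_h\setminus T_h)
\le\Big(\eps+1+\gamma+7\gamma\,\frac{1+\eps}{\eps}\Big)B_j\le(1+9\eps)B_j .
\]
So this chain is listed. Property (ii) gives $g(S_j)\le g(R_j\cup H_j\cup T_j)\le g(S_j^\star)+\eps^2g(R_j)$.
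\end{proof}

\section{Strong NP-Hardness in the Unit-Cost Case}

In this section we prove Theorem~\ref{thm:strong}. We reduce from the following problem, which contains \textsc{3-Partition} and is therefore NP-hard. Given positive integers $a_1,\dots,a_r\le A$ in unary, with sum $qA$, decide whether they can be split into $q$ groups of sum $A$ each. We first pass to a deterministic ordering problem and then realize its objective as an expected cost.

\subsection{A Quadratic Ordering Problem}

Let $\mathcal V$ be a multiset of positive integers. An \emph{arrangement} is a sequence $v=(v_1,\dots,v_N)$ whose nonzero entries form a sub-multiset of $\mathcal V$. Given integers $b_1,\dots,b_N$, define
\[
D_u=\sum_{j\le u}v_j,\quad Q_u=\sum_{j\le u}v_j^2,\quad W_u=\binom{N-u+2}{2},\quad
\Phi(v)=\sum_{u=1}^N\big(W_u(D_u^2+Q_u)+b_uD_u\big).
\]

\begin{lemma}\label{lem:ordering}
From a partition instance, one can compute in polynomial time an integer $N$, a multiset $\mathcal V$ with $|\mathcal V|\le N$, and integers $b_1,\dots,b_N,\Theta$, with all numbers polynomially bounded, such that the instance is a yes-instance if and only if some arrangement has $\Phi(v)\le\Theta$.
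\end{lemma}

\begin{proof}
Let $K=4qrA^2$, $N=2q(r+K)$, $\Theta'=qrA^2W_1$, and $M=A+\Theta'+1$. For $i\in[r]$, the multiset $\mathcal V$ contains $q-1$ copies of $iM$ and one \emph{marked} element $iM+a_i$. These elements form class $i$. The value $0$ forms class $0$, and we set $a_0=0$.

Divide the first $N/2$ positions into $q$ consecutive segments. Each segment consists of $r$ positions labeled $1,\dots,r$, followed by $K$ positions labeled $0$. The last $N/2$ positions are labeled $0$. For a position $u$ with label $i$, let $\alpha_u=iM$ and $\alpha'_u=iM+a_i$. Let $j(u)$ be the index of the segment containing $u$, with $j(u)=q$ for $u>N/2$. Put $\tau_u=\alpha_1+\dots+\alpha_u+j(u)A$ and $\overline W_u=W_u+\dots+W_N$, and consider
\[
\Phi'(v)=\sum_{u=1}^NW_u(D_u-\tau_u)^2+\sum_{u=1}^N\overline W_u(v_u-\alpha_u)(v_u-\alpha'_u).
\]
We have $\sum_u\overline W_uv_u^2=\sum_uW_uQ_u$ and $v_u=D_u-D_{u-1}$. Expanding therefore gives $\Phi'=\Phi+C'$ for polynomially bounded integers $b_1,\dots,b_N,C'$ that do not depend on $v$. We set $\Theta=\Theta'-C'$.

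If the class of $v_u$ is the label of $u$, then the $u$-th term of the second sum is $0$. Otherwise, its two linear factors have the same sign and absolute value at least $M-A$, so the term exceeds $\Theta'$. Hence $\Phi'(v)\le\Theta'$ forces every position to hold an element of its own class. Such arrangements correspond exactly to partitions into $q$ groups: $a_i$ belongs to group $j$ if the marked element of class $i$ lies in segment $j$.

If all groups have sum $A$, then $D_u=\tau_u$ at all positions labeled $0$, and $|D_u-\tau_u|\le A$ at the other $qr$ positions. So $\Phi'(v)\le\Theta'$. Otherwise, the first $j$ groups do not sum to $jA$ for some $j$. Then $|D_u-\tau_u|\ge1$ at the $K$ positions labeled $0$ in segment $j$. So $\Phi'(v)\ge KW_{N/2}>KW_1/4=\Theta'$.
\end{proof}

\subsection{Realizing the Objective by a Symmetric Function}

We need the following estimate near the mode of a binomial distribution.

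\begin{lemma}\label{lem:binomial}
Let $\beta(z)=2^{-2h}\binom{2h}{h+z}$. For integers $z$ with $|z|\le h$,
\[
0\le\frac{\beta(z)}{\beta(0)}-\Big(1-\frac{z^2}{h}\Big)\le\frac{2z^4}{h^2}.
\]
\end{lemma}

\begin{proof}
We have $\beta(z)/\beta(0)=\prod_{j=1}^{|z|}\big(1-\frac{2j-1}{h+j}\big)$. This lies between $1-\sigma$ and $1-\sigma+\sigma^2/2$, where $\sigma=\sum_{j=1}^{|z|}\frac{2j-1}{h+j}$. Finally, $z^2/h-|z|^3/h^2\le\sigma\le z^2/h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take $N,\mathcal V,b_1,\dots,b_N,\Theta$ from Lemma~\ref{lem:ordering}, and let $\Gamma=4\max\mathcal V$. There are $n=2h+2N$ variables of cost $1$, where $h$ is fixed below. For each element $v$ of $\mathcal V$, one variable has probability $1/2+v/\Gamma$; we call $v$ its \emph{score}. All other variables are fair and have score $0$. For a policy, let $v_u$ be the score of the $u$-th test from the end. The sequences $(v_1,\dots,v_N)$ arising in this way are exactly the arrangements.

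Let $V_1$ and $V_2$ be the sum and the sum of squares of the elements of $\mathcal V$. For $u\in[N]$, put
\[
\nu_u=N-u/2+V_1/\Gamma,\qquad m_u=b_u+2\Gamma W_u\nu_u .
\]
Each $m_u$ is an integer.

\emph{The function.} A \emph{block} with offset $y$ and length $\ell$ is the set of Hamming weights $\{h+y,\dots,h+y+\ell\}$. For each $\ell\in[N]$, we create $2\Gamma$ blocks of length $\ell$ whose offsets sum to an integer $s_\ell$ chosen below. To do so, let $\Lambda=2\max_\ell|s_\ell|+N+1$, take the offsets $\pm j\Lambda$ for $(\ell-1)\Gamma<j\le\ell\Gamma$, and add $s_\ell$ to one of them. All blocks are disjoint. The function $f$ changes its value between any two consecutive weights unless they lie in the same block.

Suppose that exactly $u\ge1$ variables are untested. Then $f$ is determined if and only if the number of observed $1$s, minus $h$, lies in
\[
J_u=\bigcup_{\text{blocks }(y,\ell),\ \ell\ge u}\{y,\dots,y+\ell-u\}.
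\]
This set is empty for $u>N$. For $u\le N$,
\[
|J_u|=2\Gamma W_u,\qquad
\sum_{y\in J_u}y=\sum_{\ell=u}^N(\ell-u+1)s_\ell+2\Gamma\sum_{\ell=u}^N\binom{\ell-u+1}{2}.
\]
Let $m'_u=m_u-2\Gamma\sum_{\ell=u}^N\binom{\ell-u+1}{2}$ and $m'_{N+1}=m'_{N+2}=0$. We choose $s_\ell=m'_\ell-2m'_{\ell+1}+m'_{\ell+2}$. Summing twice shows that $\sum_{y\in J_u}y=m_u$ for all $u\in[N]$.

So far nothing depends on $h$, and all numbers are polynomially bounded. Now set
\[
Z=2N+\max_{y\in J_1}|y|,\qquad h=2\Gamma Z^4\sum_{u=1}^N|J_u| .
\]
In particular, all blocks lie within $\{0,\dots,n\}$.

\emph{The expected cost.} Fix a policy and $u\in[N]$. Its first $n-u$ tests include at least $n-2N=2h$ fair variables. Set $2h$ of these aside, and let $Y_u$ be the number of $1$s among the other $2N-u$ tested variables. Then
\[
\E[Y_u]=\nu_u-\frac{D_u}{\Gamma},\qquad
\mathrm{Var}[Y_u]=\frac{2N-u}{4}-\frac{V_2-Q_u}{\Gamma^2}.
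\]
Consequently, for a number $C_u$ that does not depend on the policy,
\begin{align*}
\sum_{y\in J_u}\E[(y-Y_u)^2]&=C_u+\frac{2D_u}{\Gamma}\big(m_u-|J_u|\nu_u\big)+\frac{|J_u|}{\Gamma^2}(D_u^2+Q_u)\\
&=C_u+\frac2\Gamma\big(b_uD_u+W_u(D_u^2+Q_u)\big).
\end{align*}
By \eqref{eq:cost}, the expected cost is $n-\sum_{u=1}^N\sum_{y\in J_u}\E[\beta(y-Y_u)]$, and always $|y-Y_u|\le Z$. With $\kappa=2\beta(0)/(\Gamma h)$, Lemma~\ref{lem:binomial} gives
\[
\E[\cost(\pi)]=C+\kappa\,(\Phi(v)-e),\qquad 0\le e\le\frac{\Gamma Z^4}{h}\sum_{u=1}^N|J_u|=\frac12 .
\]
Here $C$ does not depend on the policy and can be computed in polynomial time.

The value $\Phi(v)$ is an integer. So $\OPT\le C+\kappa\Theta$ for a yes-instance, and $\OPT\ge C+\kappa\Theta+\kappa/2$ for a no-instance. Since $\beta(0)\ge1/(2h+1)\geq 1/n$ and $\Gamma\le h\le n/2$, the gap $\kappa/2$ is at least $4n^{-3}$. As $\OPT\le n$, a $(1+n^{-4})$-approximation distinguishes the two cases. All probabilities lie in $[1/2,3/4]$ and have denominators at most $2\Gamma\le n$, so the hardness is strong.
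\end{proof}

\section{NP-Hardness for $k$-of-$n$ Functions}

In this section we prove Theorem~\ref{thm:kofn} by a reduction from \textsc{Subset Sum}. The idea is as follows. If $c_i=p_i$, then the cost saved by finding $k$ ones early does not depend on the order of the tests. We perturb such costs slightly and give one variable, the pivot, a discount. The chance of certifying the value $0$ pushes the pivot late, while the discount pulls it early. These effects balance when exactly $s$ variables of a certain kind precede the pivot. The best choice of these $s$ variables solves the \textsc{Subset Sum} instance.

\subsection{The Instance}

Let $a_1,\dots,a_r$ be positive integers with sum $A$, and let $T\in[A]$ be the target. Put $s=200r$ and $N=s+r$, and append $a_{r+1}=\dots=a_N=0$. The instance is a yes-instance if and only if some $S\subseteq[N]$ with $|S|=s$ has $a(S)=T$. Define
\[
\eta=\frac1{4A^3},\qquad\delta=\frac{\eta^2}{100},\qquad
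b_i=\eta a_i+\eta^2\Big(\frac{a_i^2}2-Ta_i\Big),\qquad P(S)=\prod_{i\in S}(1-\eta a_i).
\]
Then $b_i\ge0$, $\bar b:=b([N])\le1/2$, and $P(S)\ge3/4$. Truncating the expansion of $P(S)$ after its terms of degree two and three (the Bonferroni inequalities) gives
\begin{equation}\label{eq:subset}
P(S)+b(S)=1-\frac{\eta^2T^2}2+\frac{\eta^2}2\big(a(S)-T\big)^2-e(S),\qquad0\le e(S)\le\frac{\eta^3A^3}{6}=\frac{\eta^2}{24}.
\end{equation}

Let $m=N+s$. Let $L$ be the smallest positive integer for which $\mu=2^{-L}$ and $D=(2s+1)L$ satisfy
\begin{equation}\label{eq:mu}
8m\,17^m(2D+N^2)\,\mu\le\delta .
\end{equation}
Then $4\le L=O(m+\log A)$. Let $Y$ be binomial with parameters $2D$ and $1/9$. Define
\[
q_0=\Pr[Y=0],\qquad\omega_t=\Pr[Y>D+N-t],\qquad\Lambda=\frac{\omega_s}8,\qquad\Delta=\frac{\Lambda}{q_0\mu^{2s}} .
\]
Since $\Pr[Y=y]=q_0\binom{2D}y8^{-y}$, we have $\omega_s/q_0\le2^{2D}8^{-D}=\mu^{2s+1}$. Hence $\Delta\le\mu/8$.

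The instance has $n=3D+m$ variables and threshold $k=2D+s$:
\begin{center}
\begin{tabular}{llll}
kind & count & probability & cost\\\hline
free variables & $2D$ & $8/9$ & $0$\\
number variables $i\in[N]$ & $N$ & $p_i=\mu^2(1-\eta a_i)$ & $p_i+2\Delta\mu^{s+1}b_i$\\
helpers & $s-1$ & $\mu$ & $\mu$\\
pivot $z$ & $1$ & $1/2$ & $1/2-\Delta$\\
dummies & $D$ & $1/2$ & $1$
\end{tabular}
\end{center}
All numbers have polynomial bit length. We identify $Y$ with the number of $0$s among the free variables. Let $I$ be the set of the $m$ variables that are neither free nor dummies. Every $i\in I$ satisfies $c_i\le2\min\{p_i,1-p_i\}$, and $c_i\le\mu$ unless $i=z$.

\subsection{Analysis}

For $S\subseteq I$, consider testing the free variables and $S$. The probabilities that this certifies the values $1$ and $0$ are, respectively,
\[
G(S)=\Pr[X_1(S)\ge s+Y],\qquad\Omega(S)=\Pr[Y>X_1(S)+D+N-|S|].
\]
For an order of $I$, let $S_i$ be the set of variables in $I$ that precede $i$.

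\begin{lemma}\label{lem:psi}
There is a number $C$, computable in polynomial time, such that $\OPT=C-\Lambda\max\Psi$. The maximum is over all orders of $I$, and
\[
\Psi=\underbrace{\frac{c_z\Omega(S_z)}{\Lambda}-\frac{G(S_z)}{q_0\mu^{2s}}}_{\Psi_1}
+\underbrace{\sum_{i\in[N]}b_i\,\frac{2G(S_i)}{q_0\mu^{s-1}}}_{\Psi_2}
+\underbrace{\sum_{i\in I\setminus\{z\}}\frac{c_i\Omega(S_i)}{\Lambda}}_{\Psi_3}.
\]
\end{lemma}

\begin{proof}
We may assume that the free variables come first. Suppose that, after a set $U$ of tests, a dummy is directly followed by some $i\in I$. Let $\alpha_b$ be the probability that $U$ leaves $f$ open but one more outcome $b$ would determine it. Then $g(U)-g(U\cup\{j\})=\alpha_1p_j+\alpha_0(1-p_j)$ for all $j\notin U$. By \eqref{eq:cost}, swapping the two tests changes the expected cost by
\[
c_i\,\frac{\alpha_0+\alpha_1}2-\alpha_1p_i-\alpha_0(1-p_i)\le0 .
\]
So we may assume that the dummies come last, where they contribute a constant.

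The variables in $I$ contribute $\sum_{i\in I}c_i(1-G(S_i)-\Omega(S_i))$. Moreover,
\[
\sum_{i\in I}p_iG(S_i)=\sum_{i\in I}\Pr[x_i=1,\ X_1(S_i)\ge s+Y]=\E[\max\{X_1(I)-s-Y,0\}]
\]
does not depend on the order. Hence the expected cost is a constant minus
\[
\sum_{i\in I}(c_i-p_i)G(S_i)+\sum_{i\in I}c_i\Omega(S_i)=\Lambda\Psi .
\]
The constant can be computed by evaluating any one order.
\end{proof}

\begin{lemma}\label{lem:estimates}
The following estimates hold.
\begin{itemize}
\item[(i)] $4\le\omega_{t+1}/\omega_t\le17$ for $0\le t<m$.
\item[(ii)] $(1-m\mu)\,\omega_{|S|}\le\Omega(S)\le\omega_{|S|}$ if $z\notin S$. The upper bound holds for all $S\subseteq I$.
\item[(iii)] The ratio $2G(S)/(q_0\mu^{s-1})$ is at most $1+\delta$ for all $S\subseteq I$. It is at most $\delta$ if $z\notin S$, and at least $1$ if $S$ contains $z$ and all helpers.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The ratio $\Pr[Y=y-1]/\Pr[Y=y]=8y/(2D-y+1)$ increases with $y$. It lies in $[4,16]$ for $D-s+2\le y\le D+N+1$, because $D\ge8s+4$ and $N\le2s$. For such $y$, we get $4\Pr[Y\ge y]\le\Pr[Y\ge y-1]\le17\Pr[Y\ge y]$. Take $y=D+N-t+1$.

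(ii) We have $X_1(S)\ge0$, and equality holds with probability at least $1-m\mu$ if $z\notin S$.

(iii) Let $y\ge0$. Consider a set of $s-1+y$ variables in $I\setminus\{z\}$, of which $j$ are number variables. It omits $j-y$ helpers, so there are at most $N^{2j}$ such sets. Each is all-$1$ with probability at most $\mu^{s-1+y+j}$. A union bound gives
\[
\Pr[X_1(I\setminus\{z\})\ge s-1+y]\le\frac{\mu^{s-1+y}}{1-N^2\mu}.
\]
Also $\Pr[Y=y]\le q_0(2D)^y$. Let $\xi=(1-2D\mu)^{-1}(1-N^2\mu)^{-1}$. Summing over $y$, and conditioning on $x_z$ for the second bound, yields
\[
G(I\setminus\{z\})\le\xi q_0\mu^s,\qquad G(I)\le\tfrac12\xi(1+\mu)q_0\mu^{s-1}.
\]
Both upper bounds now follow from \eqref{eq:mu} and the monotonicity of $G$. For the lower bound, use the event that $Y=0$ and that $z$ and all helpers are $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kofn}]
By Lemma~\ref{lem:estimates} and \eqref{eq:mu}, every order satisfies
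\begin{equation}\label{eq:psi23}
0\le\Psi_3\le8m\,17^m\mu\le\delta,\qquad\Psi_2\le\bar b-b(S_z\cap[N])+\delta .
\end{equation}
Let $t=|S_z|$. The first term of $\Psi_1$ is at most $4\omega_t/\omega_s$. We distinguish four cases.
\begin{itemize}
\item[(a)] $t<s$. Then $\Psi_1\le1$ by Lemma~\ref{lem:estimates}(i).
\item[(b)] $t\ge s$, and $S_z$ contains a helper. Consider the event that $Y=0$ and that this helper and $s-1$ other fixed variables of $S_z$ are $1$. It shows $G(S_z)\ge\frac34q_0\mu^{2s-1}$. Hence $\Psi_1\le4\cdot17^m-\frac3{4\mu}\le0$.
\item[(c)] $S_z\subseteq[N]$, and $t=s+j$ with $1\le j\le r$. Then
\[
G(S_z)\ge q_0\Pr[X_1(S_z)=s]\ge q_0\binom{s+j}{j}\cdot\tfrac34\mu^{2s}(1-j\mu^2)\ge\tfrac12\,200^jq_0\mu^{2s},
\]
where we used $\binom{s+j}{j}\ge(s/j)^j\ge200^j$. Hence $\Psi_1\le4\cdot17^j-\frac12200^j\le0$.
\item[(d)] $S_z\subseteq[N]$ and $t=s$. Then $G(S_z)=q_0\mu^{2s}P(S_z)$. Lemma~\ref{lem:estimates}(ii), $\Delta\le\mu/8$, and \eqref{eq:mu} give $4-P(S_z)-\delta\le\Psi_1\le4-P(S_z)$.
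\end{itemize}

Let $\Psi_0=3+\bar b+\eta^2T^2/2$. Suppose that $|S|=s$ and $a(S)=T$ for some $S\subseteq[N]$. Test $S$, then $z$, then the helpers, and then the remaining number variables. This order falls under case (d), and Lemma~\ref{lem:estimates}(iii) gives $\Psi_2\ge\bar b-b(S)$. By \eqref{eq:subset},
\[
\Psi\ge4+\bar b-P(S)-b(S)-\delta\ge\Psi_0-\delta .
\]

Now suppose that there is no such $S$. In cases (a)--(c), \eqref{eq:psi23} gives $\Psi\le1+\bar b+2\delta<\Psi_0-\delta$. In case (d), we have $(a(S_z)-T)^2\ge1$, so \eqref{eq:subset} and \eqref{eq:psi23} give
\[
\Psi\le\Psi_0-\frac{\eta^2}2+\frac{\eta^2}{24}+2\delta<\Psi_0-\delta .
\]
By Lemma~\ref{lem:psi}, the \textsc{Subset Sum} instance is a yes-instance if and only if $\OPT\le C-\Lambda(\Psi_0-\delta)$.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:eptas} and~\ref{thm:strong} determine the approximability of the non-adaptive problem for symmetric functions, both with unit and with arbitrary costs: there is an EPTAS, and there is no FPTAS unless $\mathrm P=\mathrm{NP}$. We have not tried to optimize the polynomial in the exponent of the running time.

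Two questions about $k$-of-$n$ functions remain open. First, the gap in the proof of Theorem~\ref{thm:kofn} is exponentially small, so it does not exclude an FPTAS for this class. Second, that proof relies on unequal costs, while the proof of Theorem~\ref{thm:strong} relies on many thresholds. We do not know whether unit-cost $k$-of-$n$ instances can be solved exactly in polynomial time.

\end{document}
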